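# Zero-Error Quantum Query Complexity of Monotone Graph Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a nonconstant monotone property of graphs on $n$ vertices, and let $Q_0(f)$ be its zero-error quantum query complexity. We prove that
$$Q_0(f)=\Omega(n^{3/2}).$$
This is optimal. It closes the gap between the $\Omega(n)$ lower bound and the $O(n^{3/2})$ example given by Buhrman, Cleve, de Wolf and Zalka in 1999. The same bound holds for bipartite graph properties.

The proof also gives a classical result. The conjectured bound $R(f)=\Omega(n^2)$ on the randomized query complexity holds whenever $f$ has sensitivity $o(n^{3/2}/\log n)$.

**Keywords:** Quantum Query Complexity, Zero-Error Algorithms, Monotone Graph Properties.

## 1 Introduction

### 1.1 Bounded-Error and Zero-Error Query Complexity

A query algorithm for a Boolean function $f$ pays only for accessing its input bits. We write $D(f)$ for the cost of the best deterministic algorithm. We write $R(f)$ and $Q(f)$ for the randomized and quantum costs with error at most $1/3$. Formal definitions are in the survey [4].

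A *zero-error* algorithm never gives a wrong answer, but on each input it may decline to answer with probability at most $1/2$. The cost of the best zero-error quantum algorithm is $Q_0(f)$. Up to a constant factor, this is the expected cost of the best quantum algorithm that always answers correctly.

### 1.2 Monotone Graph Properties

A *graph property* is a Boolean function of the $\binom n2$ possible edges that is invariant under relabelling the vertices. It is *monotone* if adding edges preserves the value 1. A *bipartite property* is a function of a Boolean matrix that is invariant under permuting rows and permuting columns. For each query model, one asks how cheap a nonconstant monotone property can be.

### 1.3 Related Work

Rivest and Vuillemin [10] proved $D(f)=\Omega(n^2)$. The Yao–Karp conjecture asserts that $R(f)=\Omega(n^2)$ too. A line of work started by Yao [12] has recently reached $R(f)=\Omega(n^{3/2})$, proved by Sun and Wang [11].

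Buhrman, Cleve, de Wolf and Zalka [3] raised the quantum questions. They showed that exact algorithms need $\Omega(n^2)$ queries. For bounded error, Aaronson, Ben-David, Kothari, Rao and Tal [1] later proved the optimal bound $\Omega(n)$. For zero error, [3] gives a lower bound of $\Omega(n)$ and a property of cost $O(n^{3/2})$. We know of no improvement to either bound.

Our proof builds on [11]. Much of that argument uses only the fact that a cheap property has small certificates, which remains true for zero-error quantum algorithms. Its remaining ingredient, the *swap bound*, analyses classical transcripts. Roughly, it charges $n/\Delta$ queries for finding an edge at a vertex of degree $\Delta\approx\sqrt n$. Grover search needs only $\sqrt{n/\Delta}$ queries, so this accounting cannot give $n^{3/2}$ in the quantum model. We instead lower the degrees of a set of vertices all the way to zero, using random graphs, a packing argument, and a bound on the number of minterms.

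### 1.4 Our Results

**Theorem 1.** *Every nonconstant monotone property $f$ of $n$-vertex graphs satisfies $Q_0(f)=\Omega(n^{3/2})$. The property of having no isolated vertex satisfies $Q_0(f)=O(n^{3/2})$.*

Since $D(f)=\Theta(n^2)$ for all these properties [10], this determines their largest zero-error speedup.

**Corollary 1.** *Monotone graph properties satisfy $D(f)=O(Q_0(f)^{4/3})$, and the exponent is optimal.*

**Theorem 2.** *Every nonconstant monotone property $f$ of $n\times n$ bipartite graphs satisfies $Q_0(f)=\Omega(n^{3/2})$.*

Let $C(f)$ be the certificate complexity of $f$. For monotone functions it equals the sensitivity.

**Theorem 3.** *Every sequence of nonconstant monotone graph properties, or $n\times n$ bipartite properties, with $C(f)=o(n^{3/2}/\log n)$ satisfies $R(f)=\Omega(n^2)$.*

The quantum lower bounds hold even for the zero-error degree $\operatorname{zdeg}(f)\le 2Q_0(f)$, defined in Section 2. They rest on the following estimate.

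**Theorem 4.** *A monotone function $g$ has at most $(36\operatorname{zdeg}(g)/s)^{2s}$ minterms of size $s\ge1$.*

### Organization

Section 2 fixes notation, and Section 3 proves Theorem 4. Sections 4 and 5 treat bipartite graphs. Section 6 reduces graphs to bipartite graphs and proves Theorems 1–3. Section 7 lists open questions.

## 2 Preliminaries

We identify an input with its set of ones. An input is *positive* for $g$ if $g$ accepts it, and *negative* otherwise. A *minterm* is an inclusion-minimal positive input.

**Definition 1 (Dual).** The dual of $g$ is $g^*(x)=1-g(\bar x)$. Following [11], we call $g$ and $g^*$ the two *signs* of $g$.

For monotone $g$, the quantity $C(g)$ is the largest size of a minterm of either sign. The next lemma follows directly from monotonicity.

**Lemma 1 (Packing [12]).** *Let $g$ be monotone. Every negative input of one sign is disjoint from some minterm of the other sign. Positive inputs of opposite signs intersect, even after a symmetry of $g$ is applied to one of them.*

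**Definition 2 (Zero-Error Degree).** Let $\operatorname{zdeg}(g)$ be the least $d$ such that each sign has a polynomial of degree at most $d$ that vanishes on its negative inputs and lies in $[1/2,1]$ on its positive inputs.

The output probabilities of a $q$-query quantum algorithm are polynomials of degree at most $2q$ (see [4]). Hence $\operatorname{zdeg}(g)\le2Q_0(g)$. The measures $\operatorname{zdeg}$, $R$ and $C$ agree on the two signs and do not increase when variables are fixed.

A *line* of a matrix is a row or a column. We regard a matrix as a bipartite graph on its lines, and write $N[X]$ for a set $X$ of lines together with their neighbours.

## 3 Counting Minterms

### Proof of Theorem 4

Let $d=\operatorname{zdeg}(g)$, and let $p$ be a multilinear polynomial for $g$ as in Definition 2. If $S$ is a minterm, then $p$ vanishes on its proper subsets. So the coefficient of $\prod_{i\in S}x_i$ is $p(S)\ge1/2$. Applying this to both signs gives
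$$C(g)\le\operatorname{zdeg}(g).\tag{1}$$
We may thus assume $s\le d$. Put
$$q(\rho)=\sum_{|S|=s}\big(\partial_Sp(\rho,\dots,\rho)\big)^2 .$$
This polynomial has degree at most $2d$, and the number of minterms of size $s$ is at most $4q(0)$.

We have $p(x)=\sum_S\partial_Sp(\rho,\dots,\rho)\prod_{i\in S}(x_i-\rho)$. For independent bits of mean $\rho$, Parseval's identity therefore gives $(\rho(1-\rho))^sq(\rho)\le \mathbb E[p^2]\le1$. With $\rho_0=s^2/(8d^2)$, it follows that $0\le q\le(2/\rho_0)^s$ on $[\rho_0,1/2]$.

By Chebyshev's extremal inequality, a polynomial of degree $k$ bounded by 1 on $[-1,1]$ is bounded by $(|x|+\sqrt{x^2-1})^k$ outside that interval. Rescaling, and writing $y=\sqrt{2\rho_0}=s/(2d)\le1/2$, we get
$$q(0)\le\Big(\frac2{\rho_0}\Big)^s\Big(\frac{1+y}{1-y}\Big)^{2d}\le\Big(\frac{16d^2}{s^2}\Big)^se^{3s}.$$
Since $64e^3<36^2$, the theorem follows. ∎

**Lemma 2.** *Let $X$ be a random minterm of a monotone function $g$, with $\Pr[F\subseteq X]\le\rho^{|F|}$ for every set $F$. Let $s$ be the least possible size of $X$. Then*
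$$s\le72\operatorname{zdeg}(g)\sqrt\rho\qquad\text{and}\qquad s\le82\,R(g)\rho.$$

*Proof.* If the first bound failed, Theorem 4 would give $\Pr[|X|=k]\le4^{-k}$ for all $k\ge s\ge1$. These probabilities sum to less than 1.

For the second bound we count the ones that an algorithm finds, in the spirit of [5]. Assume $s\ge1$. On a minterm, a bounded-error algorithm queries each of its elements with probability at least $1/3$. So it finds at least $t=\lceil s/6\rceil$ ones with probability at least $1/5$. For a fixed decision tree of depth $R(g)$, the first $t$ ones found form one of at most $\binom{R(g)}t$ sets. Hence $1/5\le(eR(g)\rho/t)^t$, and $s\le6t\le30eR(g)\rho$. ∎

## 4 Isolated Blocks for Bipartite Graphs

From now on $f$ ranges over a sequence of nonconstant monotone graph or bipartite properties with $n\to\infty$ and
$$T:=C(f)=o(n^{3/2}).$$
Put $a=\lceil\sqrt n\rceil$. A *window* is a restriction of $f$ or $f^*$ that is a bipartite property of an $r\times c$ rectangle with $r,c=\Omega(n)$. Our estimates for windows depend only on $T$ and on the constants in $\Omega(n)$.

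The arguments of this section are those of Sun and Wang [11, Section 6], who attribute the idea of Lemma 3 to Gröger [6]. They state their results under a bound on $R(f)$. We give proofs because we assume only a bound on $C(f)$.

**Lemma 3.** *Let $H$ be a negative input of a window, invariant under permutations of a row set $I$ and of a column set $J$. Suppose that adding $k$ cells of $I\times J$ in one row makes $H$ positive. Then $k>|J|-T/|I|$. The transposed statement also holds.*

*Proof.* Take a minterm $Z$ of the other sign that is disjoint from $H$. By symmetry and Lemma 1, every row of $I\times J$ has fewer than $k$ cells outside $Z$. So $|I|(|J|-k)<T$. ∎

**Lemma 4.** *Each sign of a nonconstant window accepts a union of $O(T/n)$ full lines.*

*Proof.* Suppose first that some sign accepts a $\lceil r/2\rceil\times\lceil c/2\rceil$ rectangle. Reduce its height to the least accepted value $m$, and take a minterm inside it. Apply Lemma 3 with $H$ equal to the rectangle minus one row, and $I$ the set of rows empty in $H$. This shows that each of the $m$ rows has $\Omega(n)$ cells in the minterm, so $m=O(T/n)$. In a minterm of the other sign, the $m$ lightest rows meet at most $mT/r=o(n)$ columns. The rectangle can therefore be placed disjointly from that minterm, contradicting Lemma 1.

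By duality, each sign accepts a union of $\lfloor r/2\rfloor$ rows and $\lfloor c/2\rfloor$ columns. Take a minimal accepted subfamily of these lines, and a minterm inside it. Apply Lemma 3 with $H$ the union of all but one of the lines, and $I,J$ the rows and columns not among those of $H$. Each line then has $\Omega(n)$ cells in the minterm, so there are $O(T/n)$ lines. ∎

Call an input *separated* if it has two sets $X,Y$, each of $a$ rows and $a$ columns, such that $N[X]$ and $N[Y]$ are disjoint and of size $o(n)$.

**Lemma 5.** *At most one sign of a window accepts a separated input.*

*Proof.* Split the rows and the columns into halves. The two diagonal quadrants are the complement of the other two. So, after naming the halves suitably, some sign accepts $(I_1\times J_1)\cup(I_2\times J_2)$. Apply Lemma 4 to each of these quadrants in turn, or empty the quadrant if its restriction is constant. The input stays positive if in each quadrant we keep only the cells on any prescribed $a$ rows and $a$ columns.

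Suppose the other sign accepts a separated input. Relabel it so that $N[X]\subseteq I_1\cup J_2$ and $N[Y]\subseteq I_2\cup J_1$, and prescribe the lines of $X\cup Y$. The two positive inputs are then disjoint, a contradiction. ∎

A *block input* consists of $\Omega(\sqrt n)$ full $a\times a$ blocks on pairwise disjoint lines, together with the full rectangle on all other lines.

**Lemma 6.** *If there is a nonconstant window with $r,c\ge\lfloor n/2\rfloor$, then some nonconstant window accepts a block input.*

*Proof.* In the current window, let $U_w$ consist of a full $a\times w$ block and the full rectangle on the other lines. The complement of $U_w$ is a copy of $U_{c-w}$, so some sign accepts $U_{\lfloor c/2\rfloor}$ or $U_{\lceil c/2\rceil}$. Choose the least $w\ge a$ for which some sign accepts $U_w$. *Detach* the block on that sign: fix the cells on its lines as in $U_w$.

The remaining window is nonconstant. Its full input is positive by construction. Its empty input leaves more than $a$ rows and $a$ columns empty, so it is negative by Lemmas 1 and 4.

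Repeat until $\lfloor\sqrt n/10\rfloor$ blocks, or more than $n/4$ columns, have been detached. The final rectangle $W$ has sides of size $\Omega(n)$. For each original sign $\sigma$, filling $W$ gives a positive input. Let $M_\sigma$ be a minterm inside it. In any restriction whose fixed cells have the values just assigned, the free part of $M_\sigma$ is positive.

*Few blocks are wide.* Suppose a block of width $w>a$ was detached on $\sigma$. Moving one of its columns $y$ to the large rectangle gives the negative input $U_{w-1}$. Restoring the cells of $M_\sigma$ in column $y$ of the block makes it positive. By Lemma 3 there are more than $a-O(T/n)\ge a/2$ such cells. So the wide blocks have total width $O(T/a)=o(n)$. Consequently there are $o(\sqrt n)$ wide blocks, every block has $o(n)$ lines, and all $\lfloor\sqrt n/10\rfloor$ steps take place.

*The sign stabilises.* Among the first half of the blocks, some block $A$ has only $O(T/\sqrt n)=o(n)$ cells of the two minterms on its lines. Let $\sigma$ be its sign. Suppose a later block has the opposite sign, and let $B$ be the first such block.

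Free the rectangle on the lines of $A$, of $B$, of the blocks after $B$, and of $W$. Each other line is constant on these lines, because the blocks between $A$ and $B$ have sign $\sigma$. So this restriction is a window.

Choose a set $Y$ of $a$ rows and $a$ columns of $W$ that, in both minterms, have degree $O(T/n)$ and no neighbour in $A$. Then $|N[Y]|=o(n)$ in both. In the free part of $M_\sigma$, choose $X$ among the lines of $A$. Then $N[X]$ stays in $A$. In the free part of the other minterm, choose $X$ among the lines of $B$. Then $N[X]$ stays in $A\cup B$, which $N[Y]$ misses. Both signs accept separated inputs, contradicting Lemma 5.

Thus all blocks from $A$ onward have sign $\sigma$. By monotonicity, $\sigma$ accepts a block input in the window from which $A$ was detached. ∎

## 5 Empty Rows for Bipartite Graphs

In this section we assume one of two stronger hypotheses.

- **(Q)** $\operatorname{zdeg}(f)=o(n^{3/2})$. Choose an integer $h=o(\sqrt n)$ with $T/n=o(h)$, and put $\kappa(j)=\sqrt j/4$.
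- **(R)** $T=o(n^{3/2}/\log n)$ and $R(f)=o(n^2)$. Choose an integer $h=o(\sqrt n/\log n)$ with $T/n=o(h)$. Choose $\eta\to0$ with $R(f)=o(\eta n^2)$, and put $\kappa(j)=\eta j$.

Our aim is the following lemma.

**Lemma 7.** *A window that accepts a block input also accepts an input with $h$ empty rows.*

We will halve the degrees of $h$ rows repeatedly. The current degree bound $j$ ranges over the powers of two with $1\le j\le2a$. Write
$$\kappa=\kappa(j),\qquad\lambda=\min(\kappa,\log n),\qquad t_0=\lceil h\lambda/j\rceil .$$
Under either hypothesis we have $\kappa\le j/4$, $1\le t_0\le h$ and $\kappa(j+\log n)=o(n)$.

Fix the window. By filling the rows of some blocks, we may assume that the given positive input has $L=\Omega(\sqrt n)$ blocks with $La\le c/10$.

**Definition 3 (Layout).** A *layout* is an input in which some rows are full and the others, called the *pool*, consist of:

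- $h$ *stars*, each a single row;
- $\lfloor L/3\rfloor$ *blocks*, each of $a$ rows with the same $a$ neighbours;
- $\Omega(n)$ *loose* rows.

The neighbourhoods of the individual stars, the individual blocks, and the set of loose rows are pairwise disjoint. Together they contain at most $c/4$ columns. Each column has $O(\sqrt n)$ neighbours in the pool.

A star is *short* if its degree is at most $\lfloor j/2\rfloor$. A layout has *type $(j,t)$* if all its stars have degree at most $j$ and at least $t$ are short.

A *random $(j,t)$-layout* has $t$ stars of degree exactly $\lfloor j/2\rfloor$ and $h-t$ stars of degree exactly $j$. Each loose row picks $4j$ neighbours independently and uniformly, with repetition, from a fixed set of $c'=\lfloor c/10\rfloor$ columns. Call the outcome *typical* if:

1. any $s\le h$ loose rows have at least $js$ neighbours in total;
2. each column has $O(j+\log n)$ loose neighbours;
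3. any two loose rows share at most $\log n$ columns.

The outcome is typical with probability $1-o(1)$. Conditions 2 and 3 follow from Chernoff bounds, since the relevant means are $O(j)$ and $O(1)$. For condition 1, put $x=js/c'=o(1)$. A failure requires $3js$ of the $4js$ picks to repeat a column while fewer than $js$ columns have been picked. Over all sets of $s$ rows, this has probability at most
$$(en/s)^s\,2^{4js}x^{3js}=\big(O(j\,16^jx^{3j-1})\big)^s.$$
The base is $o(1)$ uniformly, so the sum over $s$ is $o(1)$.

In the next two lemmas, all layouts have the same number of loose rows.

**Lemma 8 (Thinning).** *Suppose all typical $(j,t)$-layouts are positive. Then some typical layout stays positive after deleting cells from loose rows so that all but $o(n)$ loose rows have degree at most $\kappa$.*

*Proof.* Fix all rows except the loose ones. Sample a layout conditioned on being typical, and let $X$ be a minterm of this restriction inside the sample. A given set $F$ of cells is picked with probability at most $(4j/c')^{|F|}$. After conditioning, Lemma 2 therefore applies with $\rho=8j/c'$. Under either hypothesis, some outcome has $|X|=o(\kappa n)$. ∎

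We call a positive layout obtained in this way a *thinned $(j,t)$-layout*.

**Lemma 9 (Transfer).** *Let $P$ be a positive layout of type $(j,t)$.*

*(a) Every typical $(j,t)$-layout is positive.*

*(b) If $P$ is a thinned $(j,t)$-layout and $t_0\le t<h$, then every typical $(j,t+1)$-layout is positive.*

*Proof.* Suppose a typical layout $G$ as in the conclusion is negative. Let $Z$ be a minterm of the other sign that is disjoint from $G$. All cells of $Z$ lie in pool rows of $G$.

Call a row a *hub* if its $Z$-degree exceeds $c/10$, and *heavy* if its $Z$-degree exceeds $h$. There are $O(T/n)=o(h)$ hubs and at most $T/h=o(n)$ heavy rows. We will map the lines of $P$ bijectively to those of $G$ so that $P$ avoids $Z$, contradicting Lemma 1. Full rows go to full rows and cause no conflicts.

**Step 1: the extra short star, in case (b) only.** The stars of $G$ have disjoint neighbourhoods. So there is a short star $v$ whose columns have total $Z$-degree at most $T/t$. Map to $v$ a loose row $u$ of $P$ of degree at most $\kappa$.

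If $u$ has any neighbours, then $j\ge4$. At least $j/4\ge\kappa$ of the $j/2$ columns of $v$ have $Z$-degree at most
$$\frac{4T}{jt}\le\frac{4T}{h\lambda}.$$
Map the neighbours of $u$ to such columns.

Only $O(\kappa(j+\log n))=o(n)$ other pool rows of $P$ meet these neighbours. Each meets at most $\lambda$ of them, and the images of those columns have $Z$-cells in at most $4T/h=o(n)$ rows. We can therefore map these rows, one by one, to distinct non-heavy loose rows of $G$ without a conflict.

**Step 2: the remaining hubs.** At most $t$ of them are short stars of $G$. Map distinct short stars of $P$ to these. Then map an unused star of $P$ to each other hub that is a star or a loose row. There are enough stars because there are fewer than $h$ hubs.

Map the columns of each of these stars into the $G$-neighbourhood of its hub. This can be done injectively: by condition 1 and Hall's theorem, the loose hubs have pairwise disjoint sets of $j$ neighbours. Finally, map a whole block of $P$ onto each block of $G$ that contains a hub. All pool cells placed in this step lie in $G$, so they avoid $Z$.

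**Step 3: the other rows.** There remain $\Omega(\sqrt n)$ unused blocks of $P$. Sort the unused heavy rows of $G$ by decreasing $Z$-degree, and deal them to these blocks in rotation. Each block receives $o(\sqrt n)$ rows, with total $Z$-degree at most
$$c/10+O(T/\sqrt n)=c/10+o(n).$$
Map rows of each block to the rows it receives. Map the remaining pool rows of $P$ arbitrarily to the remaining pool rows of $G$, none of which is heavy.

**Step 4: the other columns.** All cells in the columns mapped so far avoid $Z$. Consider an unmapped column with neighbours in the pool. These neighbours were mapped to heavy rows dealt to at most one block, and to $O(\sqrt n)$ non-heavy rows. Their images have total $Z$-degree at most
$$c/10+o(n)+O(h\sqrt n)<c/2.$$
The pool of $P$ uses at most $c/4$ columns. So some unused column has no $Z$-cell in any of these rows, and we map our column there. After all such columns are placed, map the rest arbitrarily. The image of $P$ avoids $Z$. ∎

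### Proof of Lemma 7

We first turn the block input into a layout. Keep $\lfloor L/3\rfloor$ blocks, and declare the rows of another $\lfloor L/3\rfloor$ blocks loose. Take one row from each of $h$ further blocks as a star, and fill all other rows. This is a positive layout of type $(j,0)$, where $j$ is the least power of two with $j\ge a$.

Now suppose we have a positive layout of type $(j,0)$. Lemmas 9(a) and 8 give a thinned $(j,0)$-layout. In it, a loose row of degree at most $\kappa$ shares columns with $O(\kappa(j+\log n))$ other loose rows. Put
$$\ell_j=t_0\big(1+O(\kappa(j+\log n))\big).$$
We check below that $\sum_j\ell_j=o(n)$. So we can greedily choose $t_0$ loose rows of degree at most $\kappa$ with disjoint neighbourhoods.

Fill all other loose rows that meet these neighbourhoods, and fill $t_0$ of the old stars. The filled rows leave the pool, and the chosen rows become short stars. This is a positive layout of type $(j,t_0)$, and we have lost at most $\ell_j$ loose rows.

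By Lemma 9(a), all typical $(j,t_0)$-layouts with this number of loose rows are positive. Applying Lemmas 8 and 9(b) alternately, we find that all typical $(j,h)$-layouts are positive. These applications lose no loose rows. If $j\ge2$, we now have a positive layout of type $(j/2,0)$ and we repeat. If $j=1$, the $h$ stars are empty rows, as required.

It remains to bound the total loss, which also ensures that $\Omega(n)$ loose rows survive throughout. We have
$$\ell_j=O\Big(h+\Big(\frac{h\lambda\kappa}{j}+\kappa\Big)(j+\log n)\Big).$$
Under (Q), $\lambda\kappa\le j$. Under (R), $\lambda\kappa\le j\log n$. In both cases $h\lambda\kappa/j+\kappa=o(\sqrt n)$, uniformly in $j$. Since $\sum_j(j+\log n)=O(\sqrt n)$, we get $\sum_j\ell_j=o(n)$. ∎

**Lemma 10.** *Under (Q) or (R), every window with $r,c\ge\lfloor n/2\rfloor$ is constant.*

*Proof.* Otherwise Lemma 6 gives a nonconstant window $g$ that accepts a block input. Fix the cells on the lines of half of its blocks, and apply Lemma 7 to the remaining window. Then $g$ accepts the input consisting of these blocks, $h$ empty rows, and the full rectangle on all other lines.

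Now fix only the $h$ empty rows. The remaining window accepts a block input, so the transpose of Lemma 7 applies to it. Hence $g$ accepts an input with $h$ empty rows and $h$ empty columns. By Lemma 4, $g^*$ accepts a union of $O(T/n)<h$ lines. Placing those lines on the empty ones contradicts Lemma 1. ∎

## 6 From Graphs to Bipartite Graphs

Let $f$ be a graph property with $T=o(n^{3/2})$. The next two lemmas follow [11, Lemmas 7 and 9]. The proof of the first in [11] uses the swap bound. We replace it by the restriction to a star problem and the count in a dual certificate that Kulkarni and Podder [9] use for subgraph containment (see also [6]).

**Lemma 11.** *Let $g$ be a restriction of $f$ or $f^*$ that is a nonconstant graph property on $\nu=\Omega(n)$ vertices. Then $g$ accepts a graph with a vertex cover of size $O(T/n)$.*

*Proof.* Call a vertex *universal* if it is adjacent to all others. Let $m$ be least such that $g$ accepts the graph with $m$ universal vertices and no other edges.

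**Case 1:** $m\le\lceil3\nu/4\rceil$. Take a minterm in that graph, and let $k$ be the degree in it of one of the $m$ vertices. The graph with the other $m-1$ vertices universal is negative. It becomes positive when any of the remaining $\nu'=\nu-m+1$ vertices receives $k$ neighbours among them. So a minterm of $g^*$ disjoint from it has minimum degree at least $\nu'-k$ on those vertices. Hence $\nu'(\nu'-k)\le2T$, and $k=\Omega(n)$. This holds for each of the $m$ vertices, so $m=O(T/n)$.

**Case 2:** $m>\lceil3\nu/4\rceil$. Then $g^*$ accepts a clique on $\lfloor\nu/4\rfloor$ vertices. Restrict $g^*$ to $\lfloor\nu/2\rfloor$ vertices by isolating the rest. By Case 1, it accepts a graph on these vertices with a vertex cover $X$ of size $o(\sqrt n)$.

A minterm of $g$ has at least $\nu/2$ vertices of degree at most $4T/\nu=o(\sqrt n)$. Greedily choose an independent set $Y$ of $|X|$ such vertices. It has $o(n)$ neighbours. Map $X$ to $Y$, and map the rest of the $\lfloor\nu/2\rfloor$ vertices to non-neighbours of $Y$. This contradicts Lemma 1, so Case 2 does not occur. ∎

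**Lemma 12.** *There is a nonconstant window with $r,c\ge\lfloor n/2\rfloor$.*

*Proof.* Split the vertices into balanced parts $V_1,V_2$. If some sign accepts the complete bipartite graph between them, fix all pairs inside the parts to be absent for that sign. This gives the required window.

Otherwise both signs accept the union of the cliques on $V_1$ and $V_2$. Apply Lemma 11 to each clique in turn, or empty it if its restriction is constant. We obtain subgraphs $P$ and $P^*$ of the two cliques, positive for $f$ and $f^*$, with vertex covers $X$ and $X^*$ of size $o(\sqrt n)$.

Choose a permutation $\pi$ such that, for $i=1,2$,
$$\pi(X\cap V_i)\subseteq V_i\setminus X^*,\qquad\pi^{-1}(X^*\cap V_i)\subseteq V_{3-i}\setminus X.$$
Every edge of $P$ has the form $uv$ with $u\in X\cap V_i$ and $v\in V_i$. If $\pi(u)\pi(v)$ were an edge of $P^*$, then $\pi(v)\in X^*\cap V_i$, which forces $v\in V_{3-i}$. So $\pi(P)$ and $P^*$ are disjoint, contradicting Lemma 1. ∎

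### Proof of Theorems 1 and 2

If either lower bound fails, some sequence of properties satisfies (Q). By (1), it has $T=o(n^{3/2})$. A bipartite property is itself a nonconstant window, and for a graph property Lemma 12 supplies one. Both contradict Lemma 10.

The upper bound is the search algorithm of [3]. For each vertex, search for a neighbour and verify it. If a neighbour exists, this takes $O(\sqrt n)$ expected queries [2]. If none is found within $n$ queries, read all pairs at that vertex, and stop if it is isolated. By Markov's inequality, each non-isolated vertex costs $O(\sqrt n)$ in expectation. At most one isolated vertex is processed, at cost $O(n)$. The answer is always correct, and the expected total cost is $O(n^{3/2})$. ∎

### Proof of Theorem 3

If the bound fails, a subsequence satisfies (R). As above, there is a nonconstant window with $r,c\ge\lfloor n/2\rfloor$, contradicting Lemma 10. ∎

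## 7 Conclusion & Open Ends

The least quantum query complexity of a nonconstant monotone graph property is now known in all three standard error models. It is $\Theta(n)$ with bounded error [1], $\Theta(n^{3/2})$ with zero error, and $\Theta(n^2)$ for exact algorithms [3]. The randomized problem, studied in [12, 8, 7, 11], remains open for properties of large sensitivity.

**Question 1.** Does $R(f)=\Omega(n^2)$ hold whenever $C(f)=O(n^{2-\varepsilon})$ for a fixed $\varepsilon>0$?

**Question 2.** What is the least zero-error quantum query complexity of a nonconstant monotone property of $3$-uniform hypergraphs?
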